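\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\begin{document}

\title[A Short Proof for Sustainable Equilibria]{A Short Proof of the Index Characterization of Sustainable Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Nash equilibrium of a finite game is sustainable, in the sense of Myerson and Hofbauer, if it becomes the only equilibrium once inferior replies to it are suitably added or removed. Govindan, Laraki and Pahl \cite{GLP2023} showed that the sustainable equilibria are exactly the isolated equilibria of index $+1$. This paper gives a much shorter proof of their theorem, in its full generality. In the enlarged game each player chooses an action together with a forecast of the next player's mixed action, and the forecast is paid by a quadratic scoring rule. The payoffs are given by one formula, and no triangulation is needed.
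\end{abstract}

\maketitle

\section{Introduction}

Myerson \cite{M1997} asks which equilibria of a game could persist as the convention of a society in which the game is played over and over, and he calls them \emph{sustainable}. In the Battle of the Sexes, the two pure equilibria ought to qualify and the mixed one ought not. Hofbauer \cite{H2003} derives a definition from two principles: the only equilibrium of a game is sustainable, and inferior replies to an equilibrium have no bearing on whether it is sustainable. The Hofbauer--Myerson conjecture asserts that, in generic games, this definition selects the equilibria of index $+1$.

The case of bimatrix games is due to von Schemde and von Stengel \cite{vSvS2008}, who use the geometry of best-reply polytopes. Govindan, Laraki and Pahl \cite{GLP2023} settled the general case and also removed genericity: an equilibrium of an $N$-player game is sustainable iff it is isolated and has index $+1$, and it can then be made unique by adding strategies only. The purpose of this paper is to give a short proof of their theorem.

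The hard direction starts from an isolated equilibrium $\s^*$ of index $+1$ and has two parts. The first is topological. It produces a bonus $g(\s)$ for the pure strategies, depending continuously on the mixed profile $\s$ and vanishing near $\s^*$, such that no $\s\ne\s^*$ is an equilibrium when $g(\s)$ is added to the payoffs. The second part, which takes up most of the proof in \cite{GLP2023}, must express this bonus in a finite game, where payoffs can depend only on pure strategies.

We handle the second part by asking the players what $\s$ is. Besides choosing an action, player $n$ picks a forecast $x_{n+1}$ of $\s_{n+1}$ from a finite grid that contains $\s^*_{n+1}$, and the bonus paid is $g(x)$. A player can thus manipulate his own bonus. But the bonus is bounded, so a heavily weighted quadratic score keeps his forecast nearly correct all the same. With nearly correct forecasts, the bonus rules out every $\s\ne\s^*$. At $\s^*$ the bonus is zero, and the exact forecast is strictly best. The strategies that make this forecast form a copy of the original game, and all the others are inferior replies.

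Several ingredients are borrowed. The division into two parts is that of \cite{GLP2023}. So are the statement of Lemma \ref{lem bonus} and the way it uses Hopf's theorem, after adding dominated strategies and pushing a fixed-point map toward the barycenter. Our contribution to that lemma is to shorten its proof, through a closed formula for $g$. Having each player keep track of the next one is also a feature of \cite{GLP2023}, and goes back to Govindan and Wilson \cite{GW2005}. The quadratic score is Brier's \cite{B1950}. McLennan and Tourky \cite{MT2005} use squared-distance payoffs on a finite set of points to obtain approximate fixed points from Nash equilibria, and a quadratic score on a grid of beliefs serves in \cite{SQ2026} to approximate a continuous mechanism by a finite one.

The difference from \cite{GLP2023} lies in how the tracking is done.\footnote{Comparisons refer to the arXiv version of \cite{GLP2023} dated 5 August 2021.} There, mixed strategies are added as pure strategies, and a player is rewarded for matching his neighbor's choice exactly. This is informative only if the neighbor randomizes over nearby points. Securing that property without disturbing the original game requires an intermediate game on products of simplices, a Delaunay triangulation that is fine near one face and leaves another undivided, and a convex penalty adapted to the triangulation. Uniqueness then comes from a limit argument and an analysis of three cases. A scoring rule elicits the neighbor's mixed action however he randomizes, and all of these steps disappear. From outside we use only Nash's existence theorem, the basic properties of the fixed-point index, and Hopf's theorem on maps of spheres, on all of which \cite{GLP2023} relies as well.

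Section 2 contains the definitions and the theorem, and Section 3 the complete proof. Section 4 adds two by-products: only two players need new strategies, and for regular equilibria Hopf's theorem can be replaced by linear algebra. Section 5 concludes.

\section{Definitions and statement of the theorem}

A finite game $G$ has players $n=1,\dots,N$, where $N\ge2$, finite sets $S_n$ of pure strategies, and payoff functions $G_n$, extended multilinearly to the set $\Sigma=\prod_n\Sigma_n$ of mixed profiles. We identify pure strategies with unit vectors, so that $\Sigma$ is a polytope in $Y=\prod_n\R^{S_n}$. All norms are Euclidean. The interior and the boundary of a polytope are taken in its affine hull, and $A\subset Y$ denotes the linear subspace parallel to $\Sigma$. A pure strategy is an \emph{inferior reply} to a profile if it is not a best reply to it.

\begin{definition}
An equilibrium $\s^*$ of $G$ is \emph{sustainable} if there is a game $\bar G$ with a unique equilibrium $\bar\s$ such that deleting all inferior replies to $\s^*$ from $G$, and all inferior replies to $\bar\s$ from $\bar G$, leaves the same game and the same equilibrium, up to relabelling.
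\end{definition}

Define $v:\Sigma\to Y$ by $v_{n,s_n}(\s)=G_n(s_n,\s_{-n})$. For $b\in Y$, write $G\oplus b$ for the game with payoffs $G_n(s)+b_{n,s_n}$. A profile $\s$ is an equilibrium of $G\oplus b$ iff
\begin{equation}\label{eq vi}
\ip{v(\s)+b}{\tau-\s}\le0\quad\text{for all }\tau\in\Sigma .
\end{equation}

\subsection{The index of an equilibrium}
Let $h$ be a continuous map from a polytope $P$ to itself. The fixed-point index assigns an integer $\ind(h,C)$ to each set $C$ that is open and closed in the set of fixed points of $h$. We use three textbook facts; for the index, see \cite[Section VII.5]{D1972} or \cite{M2018}.

\begin{enumerate}
\item[(I1)] The index is additive in $C$ and depends only on the values of $h$ near $C$. The set of all fixed points has index $+1$.
\item[(I2)] If $h$ maps a neighborhood of $C$ into a face $P'$ of $P$, and a continuous map $h':P'\to P'$ agrees with $h$ near $C$, then $\ind(h,C)=\ind(h',C)$.
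\item[(I3)] (Hopf.) Let $D$ be a polytope in the interior of $P$, with $\dim D=\dim P\ge2$. If $h$ has no fixed point on $\partial D$ and its set of fixed points in $D$ has index $0$, then the restriction of $h-\id$ to $\partial D$ extends to a continuous, nowhere zero map from $D$ to the linear space parallel to $P$.\footnote{This index is the degree of $(\id-h)/\Vert\id-h\Vert$ on the sphere $\partial D$. A map of spheres of degree zero is null-homotopic \cite[Corollary 4.25]{H2002}, and so extends over the ball.}
\end{enumerate}

Following G\"ul, Pearce and Stacchetti \cite{GPS1993}, let $f(\s)$ be the point of $\Sigma$ nearest to $\s+v(\s)$. The map $f:\Sigma\to\Sigma$ is continuous and is characterized by
\begin{equation}\label{eq proj}
\ip{\s+v(\s)-f(\s)}{\tau-f(\s)}\le0\quad\text{for all }\tau\in\Sigma .
\end{equation}
By \eqref{eq vi}, its fixed points are the equilibria of $G$. Taking $\tau=\s$ in \eqref{eq proj} gives
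\begin{equation}\label{eq improve}
\ip{v(\s)}{f(\s)-\s}\ge\Vert f(\s)-\s\Vert^2 .
\end{equation}
The \emph{index} of an isolated equilibrium $\s^*$ is $\ind(f,\{\s^*\})$. This is the usual index, and the one used in \cite{GLP2023}: the other standard fixed-point maps give the same number \cite{DG2000}.

\subsection{Statement of the theorem}

\begin{theorem}[Govindan, Laraki and Pahl]\label{thm main}
For an equilibrium $\s^*$ of a finite game $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\s^*$ is sustainable;
\item[(b)] $\s^*$ is isolated and has index $+1$;
\item[(c)] $\s^*$ is the unique equilibrium of a game with the same players, obtained from $G$ by adding finitely many strategies, all of them inferior replies to $\s^*$.
\end{enumerate}
\end{theorem}

Regular equilibria are isolated, so the theorem contains the Hofbauer--Myerson conjecture.

\section{Proof of Theorem \ref{thm main}}

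By definition, (c) implies (a). Subsection \ref{sub necessity} shows that (a) implies (b), and Subsections \ref{sub bonus}--\ref{sub unique} show that (b) implies (c).

\subsection{Inferior replies and the index}\label{sub necessity}

\begin{lemma}\label{lem delete}
Let $G'$ be obtained from $G$ by deleting some inferior replies to an equilibrium $\s^*$. If $\s^*$ is isolated in one of the two games, then it is isolated in the other and has the same index there.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the face of $\Sigma$ corresponding to $G'$, and let $f':\Sigma'\to\Sigma'$ be the analog of $f$. By \eqref{eq proj}, $f(\s)$ maximizes over $\Sigma$ the inner product with $\s+v(\s)-f(\s)$, a vector that tends to $v(\s^*)$ as $\s\to\s^*$. Hence, for $\s$ near $\s^*$, the profile $f(\s)$ puts no weight on inferior replies to $\s^*$, and so lies in $\Sigma'$. If such a $\s$ is itself in $\Sigma'$, then \eqref{eq proj}, restricted to $\tau\in\Sigma'$, says that $f(\s)=f'(\s)$. Thus $f$ and $f'$ have the same fixed points near $\s^*$, and (I2) applies.
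\end{proof}

A unique equilibrium is isolated and, by (I1), has index $+1$. Applying the lemma to $\bar G$ and then to $G$ shows that (a) implies (b).

\subsection{A bonus function}\label{sub bonus}
Assume (b) from now on. Give each of players $1$ and $2$ an extra, strictly dominated strategy. This preserves (b), by Lemma \ref{lem delete}, and it suffices to prove (c) for the resulting game. We may therefore assume that $\s^*\in\partial\Sigma$ and $\dim\Sigma\ge2$.

\begin{lemma}\label{lem bonus}
There is a continuous map $g:\Sigma\to Y$, zero on a neighborhood of $\s^*$, such that no $\s\ne\s^*$ is an equilibrium of $G\oplus g(\s)$.
\end{lemma}

\begin{proof}
Let $U$ be a closed neighborhood of $\s^*$ in $\Sigma$ containing no other equilibrium, and let $c$ be the barycenter of $\Sigma$. Put $\alpha(\s)=\min\{1,\operatorname{dist}(\s,U)\}$ and $h=(1-\alpha)f+\alpha c$. Then $h=f$ on $U$, and $h$ maps $\Sigma\setminus U$ into the interior of $\Sigma$. So the fixed points of $h$ other than $\s^*$ form a compact subset $C$ of the interior of $\Sigma$, and $\ind(h,C)=1-1=0$ by (I1).

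For $\lambda<1$ close to $1$, the polytope $D=c+\lambda(\Sigma-c)$ contains $C$ in its interior. It lies in the interior of $\Sigma$, so it does not contain $\s^*$. By (I3), there is a continuous map $u:\Sigma\to A$ that equals $h-\id$ outside $D$ and has no zero in $D$. Its only zero is $\s^*$. Moreover, $u(\s)$ is always a feasible direction, that is, $\s+\varepsilon u(\s)\in\Sigma$ for some $\varepsilon>0$: points of $D$ are interior to $\Sigma$, and elsewhere we can take $\varepsilon=1$.

Set $g(\s^*)=0$ and, for $\s\ne\s^*$,
\[
g(\s)=\max\left\{0,\;1-\frac{\ip{v(\s)}{u(\s)}}{\Vert u(\s)\Vert^2}\right\}u(\s).
\]
On the neighborhood $U\setminus D$ of $\s^*$ we have $u=f-\id$, so $g=0$ there by \eqref{eq improve}. In particular, $g$ is continuous. For $\s\ne\s^*$,
\[
\ip{v(\s)+g(\s)}{u(\s)}\ge\Vert u(\s)\Vert^2>0,
\]
so \eqref{eq vi} fails for $b=g(\s)$ and $\tau=\s+\varepsilon u(\s)$.
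\end{proof}

By compactness, the bonus still works when it is evaluated at a slightly wrong profile. Let $B_\delta(\s)$ be the set of $x\in\Sigma$ such that $\Vert x_n-\s_n\Vert\le\delta$ for all $n$.

\begin{lemma}\label{lem robust}
There is $\delta>0$ such that $g=0$ on $B_\delta(\s^*)$ and the following holds. For each $\s\ne\s^*$ there are a player $n$ and $s_n,t_n\in S_n$ such that, for all $x\in B_\delta(\s)$,
\begin{equation}\label{eq deviate}
\s_{n,s_n}>0\quad\text{and}\quad v_{n,t_n}(\s)+g_{n,t_n}(x)>v_{n,s_n}(\s)+g_{n,s_n}(x).
\end{equation}
\end{lemma}

\begin{proof}
For each $\tau\ne\s^*$, Lemma \ref{lem bonus} gives a triple $(n,s_n,t_n)$ that satisfies \eqref{eq deviate} at $\s=x=\tau$, and hence for all $\s$ and $x$ in an open neighborhood $W_\tau$ of $\tau$. Let $W_{\s^*}$ be an open neighborhood of $\s^*$ on which $g=0$. By the Lebesgue number lemma, for small $\delta$ every $B_\delta(\s)$ lies in some $W_\tau$, and $B_\delta(\s^*)\subseteq W_{\s^*}$. Let $\s\ne\s^*$ and $B_\delta(\s)\subseteq W_\tau$. If $\tau\ne\s^*$, use the triple of $\tau$. If $\tau=\s^*$, then $g$ is constant on $B_\delta(\s)$, and we use the triple of $\s$.
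\end{proof}

\subsection{The game $\bar G$}\label{sub game}
For each $n$, choose a finite set $X_n\subset\Sigma_n$ that contains $\s_n^*$ and has a point within $\delta/2$ of every point of $\Sigma_n$. Let $M$ be the maximum of $|g_{n,s_n}(x)|$ over all $n$, $s_n$ and $x$, and choose $K$ so that $\frac34K\delta^2>2M$.

In $\bar G$, player $n$ chooses an \emph{action} $s_n\in S_n$ and a \emph{forecast} $x_{n+1}\in X_{n+1}$, with subscripts read modulo $N$. A pure profile thus consists of an action profile $s$ and a point $x=(x_1,\dots,x_N)$ of $\Sigma$. The payoffs are
\begin{equation}\label{eq game}
\bar G_n(s,x)=G_n(s)+g_{n,s_n}(x)+K\Bigl(\Vert\s^*_{n+1}-s_{n+1}\Vert^2-\Vert x_{n+1}-s_{n+1}\Vert^2\Bigr).
\end{equation}
Identify $s_n$ with $(s_n,\s^*_{n+1})$. Since $\bar G_n(s,\s^*)=G_n(s)$, the game $\bar G$ is obtained from $G$ by adding the finitely many strategies with $x_{n+1}\ne\s^*_{n+1}$.

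\subsection{The equilibria of $\bar G$}\label{sub unique}
Let $\bar\s$ be any equilibrium of $\bar G$; there is one by Nash's theorem \cite{N1951}. We show that $\bar\s=\s^*$ and that every added strategy is an inferior reply to it.

Let $\s_n$ be the marginal of $\bar\s_n$ on $S_n$. The difference of squares in \eqref{eq game} is an affine function of $s_{n+1}$, and $n+1\ne n$. So, up to a term that does not depend on his choice, player $n$'s payoff from $(s_n,x_{n+1})$ against $\bar\s$ is
\begin{equation}\label{eq payoff}
v_{n,s_n}(\s)+\mathbb E\bigl[g_{n,s_n}(x)\bigr]-K\Vert x_{n+1}-\s_{n+1}\Vert^2,
\end{equation}
where the expectation is over the forecasts of the other players. This holds however each of them correlates his forecast with his own action.

\smallskip
\emph{Step 1: every pure best reply of player $n$ to $\bar\s$ has a forecast within $\delta$ of $\s_{n+1}$.} Replacing a more distant forecast by one within $\delta/2$ raises the last term of \eqref{eq payoff} by at least $\frac34K\delta^2$. It lowers the middle term by at most $2M$, and leaves the first unchanged.

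\smallskip
\emph{Step 2: $\s=\s^*$.} Suppose not, and take $n$, $s_n$, $t_n$ from Lemma \ref{lem robust}. As $\s_{n,s_n}>0$, the support of $\bar\s_n$ contains a pair $(s_n,x_{n+1})$. By Step 1, every forecast profile $x$ that has positive probability lies in $B_\delta(\s)$. By \eqref{eq deviate} and \eqref{eq payoff}, the pair $(t_n,x_{n+1})$ is then a strictly better reply, a contradiction.

\smallskip
\emph{Step 3: every pure best reply of player $n$ to $\bar\s$ has the forecast $\s^*_{n+1}$.} Let $(s_n,x_{n+1})$ be a best reply. By Steps 1 and 2, the forecast profile lies in $B_\delta(\s^*)$ with probability one, whether he plays $(s_n,x_{n+1})$ or $(s_n,\s^*_{n+1})$. The middle term of \eqref{eq payoff} is therefore zero in both cases, and the second pair earns $K\Vert x_{n+1}-\s^*_{n+1}\Vert^2$ more than the first. Hence $x_{n+1}=\s^*_{n+1}$.

\smallskip
By Step 3, the added strategies are inferior replies to $\bar\s$, and so are unused. By Step 2, it follows that $\bar\s=\s^*$. This proves (c), and with it the theorem. \qed

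\subsection{Example}
Take the running example of \cite{GLP2023}: two players choose $L$ or $R$, and each gets $1$ if they match and $0$ otherwise. Let $\s^*=(L,L)$. The conclusion of Lemma \ref{lem bonus} holds for $g_{n,R}=0$ and $g_{n,L}(x)=\max\{0,6-8p\}$, where $p$ is the probability of $L$ under $x_{n+1}$. In this game a coarser grid than that of the proof will do. Let $X_n=\{L,m\}$, where $m$ is the uniform mixture, and let $K=6$. Formula \eqref{eq game} gives each player the following payoffs.
\[
\begin{array}{c|cc}
\text{(action, forecast)} & \text{against action }L & \text{against action }R\\ \hline
(L,L) & 1 & 0\\
(R,L) & 0 & 1\\
(L,m) & 0 & 11\\
(R,m) & -3 & 10
\end{array}
\]
The first two rows are the original strategies. The second and fourth rows are strictly dominated by mixtures of the other two. Both players therefore take action $L$, against which the first row is the only best reply.

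\section{Two variants of the construction}

\subsection{New strategies for two players only}
The game in (c) can be chosen so that only players $1$ and $2$ receive new strategies. Let player $1$ announce $x_2,\dots,x_N$ and let player $2$ announce $x_1$. Pay every player $G_n(s)+g_{n,s_n}(x)$, plus the scoring term of \eqref{eq game} for each forecast he makes. Nobody forecasts his own action, so \eqref{eq payoff} holds with one squared distance per forecast. Step 1 applies to each forecast separately. In Step 2 the deviating player keeps all his forecasts, if he has any, and in Step 3 he replaces all of them by the exact ones.

\subsection{Regular equilibria without Hopf's theorem}
Lemma \ref{lem robust} and Subsections \ref{sub game}--\ref{sub unique} use nothing about $\s^*$ beyond the conclusion of Lemma \ref{lem bonus}. For an equilibrium of index $+1$ that is regular in the sense of Harsanyi \cite{H1973}, this allows an elementary proof of sustainability.

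Delete the inferior replies to $\s^*$, and let $w(\s)$ be the orthogonal projection of $v(\s)$ on $A$. Regularity means that $\s^*$ is now completely mixed, so that $w(\s^*)=0$, and that $J=-w'(\s^*)$ is an invertible map of $A$. Near $\s^*$ we have $f=\id+w$, so the index is the sign of $\det J$. Write
\[
w(\s)=Q(\s)(\s^*-\s),\qquad Q(\s)=-\int_0^1w'\bigl(\s^*+t(\s-\s^*)\bigr)\,dt .
\]
Choose $r>0$ so small that the closed ball of radius $3r$ about $\s^*$ in $\s^*+A$ is interior to $\Sigma$, and $Q$ maps this ball into a convex neighborhood of $J$ consisting of invertible maps. Since $\det J>0$, there is a path of invertible maps from $J$ to the identity.

Define $\tilde Q(\s)$ according to the distance $\rho=\Vert\s-\s^*\Vert$. It equals $Q(\s)$ for $\rho\le r$, moves linearly from $Q(\s)$ to $J$ for $r\le\rho\le2r$, follows the path for $2r\le\rho\le3r$, and is the identity for $\rho\ge3r$. Then $u(\s)=\tilde Q(\s)(\s^*-\s)$ is continuous, is always a feasible direction, and vanishes only at $\s^*$. The map $g=u-w$ is zero near $\s^*$ and satisfies $\ip{v+g}{u}=\Vert u\Vert^2$. By \eqref{eq vi}, it has the property stated in Lemma \ref{lem bonus}.

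\section{Conclusion}

In making an equilibrium unique, the index is needed only to find the bonus. Any bonus with the properties in Lemma \ref{lem bonus} is then turned into a finite game by formula \eqref{eq game}. The argument leaves two questions unanswered. The number of added strategies depends on $\delta$, and hence on the payoffs, whereas for generic bimatrix games it is linear in the number of original strategies \cite{vSvS2008}. Is there a comparable bound for regular equilibria of $N$-player games? And can the new strategies always be given to a single player, rather than to two?

\end{document}
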